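\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{A sharp lower bound for the non-differentiability set in the $\sigma_k$-Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be the viscosity solution of the $\sigma_k$-Loewner--Nirenberg problem on a bounded smooth domain $\Omega\subset\R^n$, $k\ge2$. Li, Nguyen and Xiong showed that $u\notin C^1$ if $\partial\Omega$ is disconnected. We prove that, if $j\ge n-k+1$ and $\Omega$ is not homotopy dominated by a complex of dimension less than $j$, then the set where $u$ is not differentiable has positive $j$-dimensional Hausdorff measure. For $j\geq2$ we prove moreover the M\"obius invariant inequality $\int\rho^j\ud\cH^j\ge|\Sp^j|$, where $\rho$ is the circumradius of the generalized gradient of $\frac{2}{n-2}\ln u$. The range of $j$, the dimension and the constant are all optimal, and equality confines the non-differentiability set to a round $j$-sphere, up to a null set. We also bound the Betti numbers of $\Omega$ in degrees above $n-k$ in terms of $\rho$.
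\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain and let $d$ be the distance to $\partial\Omega$. For a positive function $u$ we write
\[
w=\tfrac{2}{n-2}\ln u,\qquad B[w]=D^2w-Dw\otimes Dw+\tfrac12|Dw|^2I,
\]
so that $-B[w]$ is the Schouten tensor of $g_u=u^{\frac4{n-2}}|dx|^2=e^{2w}|dx|^2$. Let $\sigma_k(Y)$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix $Y$, let $\Gamma_k=\{Y:\sigma_1(Y)>0,\dots,\sigma_k(Y)>0\}$, and let $N_k=2^{-k}\binom nk$. The $\sigma_k$-Loewner--Nirenberg problem is
\begin{gather}
\sigma_k(B[w])=N_ke^{2kw},\quad B[w]\in\Gamma_k\quad\text{in }\Omega,\label{eq:a}\\
w(x)\to\infty\quad\text{as }d(x)\to0.\label{eq:b}
\end{gather}
Equation \eqref{eq:a} is meant in the viscosity sense: at a point where a $C^2$ function $\psi$ touches $w$ from above, $B[\psi]\in\Gamma_k$ and $\sigma_k(B[\psi])\ge N_ke^{2kw}$; at a point where $\psi$ touches $w$ from below, either $B[\psi]\notin\Gamma_k$ or $\sigma_k(B[\psi])\le N_ke^{2kw}$.

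For $k=1$ and smooth $\partial\Omega$, Loewner and Nirenberg \cite{LoN} found a unique solution, which is smooth. For $k\ge2$, Gonz\'alez, Li and Nguyen \cite{GLN} proved that there is a unique continuous viscosity solution and that it is locally Lipschitz. Li and Nguyen \cite{LN} showed that on an annulus its gradient jumps across a sphere. Li, Nguyen and Xiong \cite{LNX} then proved that the solution is always smooth near $\partial\Omega$, and that it is not in $C^1(\Omega)$ when $\partial\Omega$ is disconnected.

More recently, Fang and Gursky \cite{FG} used Morse theory to show that a smooth solution can exist only if $H_j(\Omega;\mathbb Z)=0$ for all $j>n-k$. Obstructions to smooth solutions are derived from minimal submanifolds in \cite{Obs}. Duncan and Nguyen \cite{DN} studied solutions which are assumed to be singular along a smooth hypersurface, and Wu \cite{Wu} studied regularity on convex domains. The obstructions in \cite{LNX,FG,Obs} show that singularities occur. Here we ask how large they have to be.

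Let $\cN$ be the set of points at which $u$ is not differentiable. Let $\rho(x,r)$ be the radius of the smallest closed ball containing $Dw(B_r(x)\setminus\cN)$, and set
\[
\rho(x)=\lim_{r\to0}\rho(x,r).
\]
Thus $\rho$ is the circumradius of Clarke's generalized gradient of $w$. It is upper semi-continuous, and on a hypersurface across which $Dw$ jumps it is half the size of the jump. A M\"obius map $\Phi$ takes $w$ to $w\circ\Phi+\ln|\Phi'|$ and $\rho$ to $|\Phi'|\,\rho\circ\Phi$, so $\int_\cN\rho^j\ud\cH^j$ is M\"obius invariant for every $j$.

Let $\hd(\Omega)$ be the least $m$ such that the identity map of $\Omega$ is homotopic to a map which factors through a CW complex of dimension $m$. If $H_j(\Omega;G)\neq0$ for some group of coefficients $G$, then $\hd(\Omega)\ge j$. In particular $\hd(\Omega)=n-1$ when $\partial\Omega$ is smooth and disconnected. Our main result is the following.

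\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with smooth boundary, let $2\le k\le n$, and let $w$ be the viscosity solution of \eqref{eq:a}--\eqref{eq:b}. Let $j$ be an integer with $n-k+1\le j\le\hd(\Omega)$. Then $\cH^j(\cN)>0$. If $j\ge2$, then
\begin{equation}\label{eq:main}
\int_\cN\rho^j\ud\cH^j\ge|\Sp^j|,
\end{equation}
and equality implies that $\cN$ is contained in a round $j$-sphere up to an $\cH^j$-null set.
\end{thm}

The case $j=n-1$ contains \cite[Theorem 1.1]{LNX}, and the full range contains the Euclidean case of the vanishing theorem of \cite{FG}. The theorem also detects obstructions which ordinary homology does not see, since $\hd(\Omega)\ge2$ whenever $\pi_1(\Omega)$ is not free. For example, a ball in $\R^3$ with a knotted tunnel removed has connected boundary and $H_2=0$, yet $\int_\cN\rho^2\ud\cH^2\ge4\pi$ for $k=2,3$.

The idea of testing the Schouten tensor on a closed minimal submanifold comes from \cite{LN,LNX}, where it is applied to hypersurfaces and $C^1$ metrics. We apply it in every codimension to a regularization of the Lipschitz metric, for which the cone condition fails by at most $\frac12\rho^2I$. A Hahn--Banach argument provides a stationary varifold. Along it, $\rho^2$ dominates a conformal Sobolev energy, and \eqref{eq:main} follows from a sharp Sobolev inequality. This proves a statement about a differential inclusion. Let $\cP_j$ be the cone of symmetric matrices whose trace on every $j$-plane is non-negative. We say that $B[w]\in\cP_j$ in the viscosity sense if $B[\psi]\in\cP_j$ wherever a $C^2$ function $\psi$ touches $w$ from above.

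\begin{thm}\label{thm:incl}
Let $U\subset\R^n$ be a bounded smooth domain and $1\le j\le\hd(U)$. Let $w$ be Lipschitz and satisfy $B[w]\in\cP_j$ in the viscosity sense in a neighborhood of $\bar U$. Assume that $w$ is $C^1$ near $\partial U$ and that, with respect to $e^{2w}|dx|^2$ and the inner normal, the sum of any $j$ principal curvatures of $\partial U$ is positive. Then the conclusions of Theorem \ref{thm:main} hold with $\cN$ replaced by $\{x\in U:\rho(x)>0\}$.
\end{thm}

By \cite[Theorem 1.6]{LNX}, Theorem \ref{thm:incl} also applies to the Loewner--Nirenberg problem for the general pairs $(f,\Gamma)$ considered there, as soon as $\Gamma\subset\cP_j$.

The next theorem shows that the range of $j$, the dimension and the constant in Theorem \ref{thm:main} cannot be improved. For $1\le j\le n-1$ and $T>0$, write $x=(x',x'')\in\R^{j+1}\times\R^{n-j-1}$ and let
\[
\Omega_{j,T}=\{(|x'|-\cosh T)^2+|x''|^2<\sinh^2T\}.
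\]
This is a tube about $\Sp^j=\{|x'|=1,\,x''=0\}$, and $\hd(\Omega_{j,T})=j$. For $j=n-1$ it is the annulus treated in \cite{LN}.

\begin{thm}\label{thm:tube}
Let $2\le k\le n$ and $\Omega=\Omega_{j,T}$. If $j\le n-k$, then $\cN=\emptyset$. If $j\ge n-k+1$, then $\cN=\Sp^j$ and $\rho=1$ on $\cN$, so that equality holds in \eqref{eq:main}.
\end{thm}

\begin{rem}
We do not classify the domains for which equality holds. For $j=1$, which occurs only when $k=n$, we prove that $\cH^1(\cN)>0$ but do not claim \eqref{eq:main}.
\end{rem}

Our last result measures the amount of topology, and needs no regularity of $\partial\Omega$. It is a quantitative form of the Morse index argument of \cite{FG}.

\begin{thm}\label{thm:betti}
Let $\Omega\subset\R^n$, $n\geq 3$, be any domain contained in a ball of radius $R$, let $2\le k\le n$, and let $w$ be a locally Lipschitz viscosity solution of \eqref{eq:a}--\eqref{eq:b}. Then, for $n-k+1\le j\le n-1$ and every field $\mathbb F$,
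\[
\sum_{i\ge j}\dim H_i(\Omega;\mathbb F)\le C(n)R^n\int_\cN\rho^{n+j}\ud\cH^j.
\]
\end{thm}

Section \ref{sec:sob} contains the Sobolev inequality. Theorems \ref{thm:main} and \ref{thm:incl} are proved in Section \ref{sec:main}, Theorem \ref{thm:tube} in Section \ref{sec:tube}, and Theorem \ref{thm:betti} in Section \ref{sec:betti}.

\section{A sharp Sobolev inequality on varifolds}\label{sec:sob}

\subsection{The setting and the plan of the proof}

Let $G_j$ be the Grassmannian of $j$-planes in $\R^n$. Given $S\in G_j$, we write $\xi=\xi^\top+\xi^\perp$ for the components of a vector along and normal to $S$, and $\nabla f=(Df)^\top$. Throughout this section $V$ is a non-zero, compactly supported Radon measure on $\R^n\times G_j$, and $\mu$ is its projection to $\R^n$. We assume that there is a bounded Borel field $h=h(x,S)$, normal to $S$, such that
\begin{equation}\label{eq:fv}
\int(\dv_SX+j\,h\cdot X)\ud V=0\quad\text{for all }X\in C^1(\R^n;\R^n).
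\end{equation}
Taking $X=x$ shows that $h\not\equiv0$. We use the following classical facts.

\begin{itemize}
\item[(V1)] By the monotonicity formula \cite[5.1]{All}, $\mu(B_r(x))\le C_0r^j$ for all $x$ and $r$, and the $j$-dimensional density $\theta(x)$ of $\mu$ exists everywhere and is bounded.
\item[(V2)] By Allard's rectifiability theorem (\cite[5.5]{All}, see also \cite{DDG}), the part of $V$ over $\Sigma=\{\theta>0\}$ is rectifiable. So $\mu=\theta\cH^j$ on $\Sigma$, and at $\mu$-a.e.\ $x\in\Sigma$ the blow-ups of $V$ converge to $\theta(x)$ times a plane.
\item[(V3)] By the density theorems \cite[\S3]{SimL}, $\mu(Z)=0$ if $\cH^j(Z)=0$, and $\mu(Z\setminus\Sigma)=0$ if $Z$ is $\sigma$-finite for $\cH^j$.
\end{itemize}

Let $\cF$ be the closure of $\{(\varphi,D\varphi):\varphi\in C^\infty(\R^n)\}$ in $C^0(\spt\mu)\times L^2(\mu;\R^n)$. We denote its elements simply by $\varphi$. This class is stable under multiplication by, and composition with, smooth functions, and by \eqref{eq:fv},
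\begin{equation}\label{eq:ibp}
\int(\varphi\dv_SX+\nabla\varphi\cdot X+j\varphi\,h\cdot X)\ud V=0\quad\text{for }\varphi\in\cF.
\end{equation}
For $j\ge3$ we put
\[
c_j=\frac{j(j-2)}4,\qquad q=\frac j{j-2},\qquad E(\varphi)=\int\big(|\nabla\varphi|^2+c_j|h|^2\varphi^2\big)\ud V.
\]

\begin{prop}\label{prop:sob}
{\rm(i)} If $j\ge3$, then for all $\varphi\in\cF$,
\begin{equation}\label{eq:sob}
E(\varphi)\ge c_j|\Sp^j|^{2/j}\Big(\int_\Sigma(\theta\varphi^2)^q\ud\cH^j\Big)^{1/q}.
\end{equation}
If equality holds for some $\varphi>0$, then $\mu$ is carried by a round $j$-sphere.

{\rm(ii)} If $j=2$, then $4\pi\theta(x)\le\int|h|^2\ud V$ for $\mu$-a.e.\ $x\in\Sigma$. Up to an $\cH^2$-null set, the points where equality holds lie on a round $2$-sphere.
\end{prop}

Part (ii) is the inequality of Li and Yau \cite{LY}, with the proof of Simon \cite{SimW}. For submanifolds, (i) is the sharp $L^2$ Michael--Simon inequality of Case and Mengesha \cite{CM}, who adapted the second variation argument of Frank and Lieb \cite{FL}. We use the same argument in Step 2 below. Our varifolds may have a diffuse part and no lower density bound, and the exact power of $\theta$ in \eqref{eq:sob} is essential for us. We therefore work with almost minimizers, and conclude with the mean value inequality of Step 1.

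\begin{proof}[Proof of Proposition \ref{prop:sob}(ii)]
Fix a smooth non-decreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Let $x$ be as in (V2) and $X(z)=(z-x)/|z-x|^2$, so that $\dv_SX=2|X^\perp|^2$. Using $\zeta(|z-x|/\va)X$ in \eqref{eq:fv} and letting $\va\to0$, we find
\[
\pi\theta(x)+\int|X^\perp+\tfrac12h|^2\ud V=\tfrac14\int|h|^2\ud V.
\]
This gives the inequality. If equality holds at $x$, then $h(z,S)=2(x-z)^\perp/|x-z|^2$ for $V$-a.e.\ $(z,S)$. By Fubini's theorem there is one pair $(z,S)$ with $h(z,S)\ne0$ for which this holds for $\mu$-a.e.\ such $x$. The relation says that $x$ lies on the $2$-sphere tangent to $S$ at $z$ with center $z+h/|h|^2$.
\end{proof}

\subsection{Step 1: Conformal changes and a mean value inequality}

For smooth $f$ let $\Delta f=\tr_SD^2f+jh\cdot Df$. By \eqref{eq:fv}, $\int\Delta f\ud V=0$. From the definition of $B$ we have, for every $j$,
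\begin{equation}\label{eq:id}
\Delta f+\tfrac{j-2}2|\nabla f|^2=\tr_SB[f]+\tfrac j2\big(|h|^2-|h-(Df)^\perp|^2\big).
\end{equation}
In the rest of this section $j\ge3$. Let $b=e^{\frac{j-2}2f}$ and $\psi\in\cF$. By \eqref{eq:ibp}, $\int|\nabla(b\psi)|^2\ud V=\int(b^2|\nabla\psi|^2-\psi^2b\Delta b)\ud V$. With \eqref{eq:id} this gives
\begin{equation}\label{eq:conf}
E(b\psi)=\int b^2\Big[|\nabla\psi|^2+\Big(c_j|h-(Df)^\perp|^2-\tfrac{j-2}2\tr_SB[f]\Big)\psi^2\Big]\ud V.
\end{equation}

By a \emph{gauge} we mean a map $F:\R^n\to\Sp^n\subset\R^{n+1}$ obtained by composing $x\mapsto(x-y)/t$ with the inverse stereographic projection, where $y\in\R^n$ and $t>0$. The round metric pulls back to $\hat g=e^{2f}|dx|^2$, where $e^f=2t/(t^2+|x-y|^2)$ and $B[f]=-\frac12e^{2f}I$. Hats refer to this metric. The measure $\hat V=e^{jf}V$ satisfies \eqref{eq:fv} on the round sphere with $\hat h=e^{-2f}(h-(Df)^\perp)$, and its projection $\hat\mu$ has the same density $\theta$. Writing $\varphi=b\psi$, we can restate \eqref{eq:conf} as
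\begin{equation}\label{eq:MD}
E(\varphi)=c_jM+\mathcal D,\qquad M=\int\psi^2\ud\hat\mu,\qquad\mathcal D=\int\big(|\hat\nabla\psi|^2+c_j|\hat h|^2\psi^2\big)\ud\hat V.
\end{equation}
Let $r(x,z)$ be the spherical distance, and put $\mathcal Ig(x)=\int g(z,S)\,r(x,z)^{1-j}\ud\hat V(z,S)$.

\begin{lem}\label{lem:riesz}
There is a constant $C=C(n,C_0)$, independent of the gauge, such that $\hat\mu(\Sp^n)\le C$ and $\|\mathcal Ig\|_{L^{2q}(\hat\mu)}\le C\|g\|_{L^2(\hat V)}$.
\end{lem}

\begin{proof}
We first show that spherical balls of radius $s$ have $\hat\mu$-measure at most $Cs^j$. By scaling we may take $y=0$ and $t=1$, and it suffices to consider small $s$. If the center is at distance at least $2s$ from the pole, then $e^f$ is comparable to a constant $\alpha$ on the ball, the ball lies in a Euclidean ball of radius $Cs/\alpha$, and (V1) applies. Otherwise the ball lies in $\{|x|>1/(Cs)\}$, and a dyadic sum gives $\int_{\{|x|>1/(Cs)\}}|x|^{-2j}\ud\mu\le Cs^j$.

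The rest is Hedberg's argument \cite{Hed}. After averaging $|g|$ in $S$, we may assume that $g=g(z)\geq 0$. Let $g^*$ be its centered maximal function with respect to $\hat\mu$. Splitting the integral at $r=s$ gives $\mathcal Ig\le C(sg^*+s^{1-j/2}\|g\|_2)$ for all $s>0$, and so $\mathcal Ig\le C(g^*)^{1/q}\|g\|_2^{2/j}$. Finally, $\|g^*\|_2\le C\|g\|_2$ by Besicovitch's covering theorem.
\end{proof}

\begin{lem}\label{lem:mv}
There is a positive function $\omega$ on $(0,\pi)$ such that, for $0\le\chi\in\cF$ and $\mu$-a.e.\ $x\in\Sigma$,
\[
|\Sp^j|\theta(x)\chi(x)+\int\chi\,\omega(r)|e^\perp|^2\ud\hat V\le\int\chi\ud\hat\mu+C(j)\,\mathcal I\big(|\hat\nabla\chi|+|\hat h|\chi\big)(x).
\]
Here $r=r(x,\cdot)$ and $e$ is the gradient of $r$ on the sphere.
\end{lem}

\begin{proof}
We use the gradient of the Green function of $\Sp^j$, extended radially:
\[
X=\gamma(r)e,\qquad\gamma(r)=-\sin^{1-j}r\int_r^\pi\sin^{j-1}s\ud s.
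\]
This field is $C^1$ away from $x$, and $|X|\le Cr^{1-j}$. Since $\gamma'=1-(j-1)\gamma\cot r$,
\[
\widehat{\dv}_SX=\gamma'|e^\top|^2+\gamma\cot r\,(j-|e^\top|^2)=1-\omega(r)|e^\perp|^2,\qquad\omega=1-j\gamma\cot r.
\]
Clearly $\omega>0$ for $r\le\pi/2$. For $r=\pi-r'>\pi/2$, positivity follows from $j\cos r'\int_0^{r'}\sin^{j-1}s\ud s<\sin^jr'$. Now apply \eqref{eq:ibp} on the sphere to $\chi$ and $\zeta(r/\va)X$. By (V2), the term containing $\zeta'$ tends to $-\theta(x)\chi(x)|\Sp^{j-1}|\int_0^\pi\sin^{j-1}s\ud s=-|\Sp^j|\theta(x)\chi(x)$ as $\va\to0$. The lemma follows.
\end{proof}

\subsection{Step 2: The second variation at an almost minimizer}

Fix $a\ge0$, let $\Sigma_a=\{\theta>a\}$, and assume that $\mu(\Sigma_a)>0$. Put
\[
Q(\varphi)=\int_{\Sigma_a}\theta^{q-1}|\varphi|^{2q}\ud\mu=\int_{\Sigma_a}\theta^{q-1}|\psi|^{2q}\ud\hat\mu,\qquad Y_a=\inf_{Q(\varphi)=1}E(\varphi).
\]

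\begin{lem}\label{lem:sv}
If $Q(\varphi)=1$, there is a gauge in which
\[
\mathcal D\le C(n)\Big(\tau Y_a+\frac{E(\varphi)-Y_a}{\tau^2}\Big)\quad\text{for all }0<\tau\le\tfrac12.
\]
\end{lem}

\begin{proof}
The probability measure $\nu=\theta^{q-1}|\varphi|^{2q}\mu|_{\Sigma_a}$ has no atoms. By Hersch's lemma \cite{Her} there is a gauge $F=(F_1,\dots,F_{n+1})$ with $\int F\ud\nu=0$. Taylor's formula then gives
\[
Q\big(\varphi(1\pm\tau F_l)\big)^{1/q}=1+(2q-1)\tau^2\int F_l^2\ud\nu+O(\tau^3).
\]
Averaging the inequality $E\ge Y_aQ^{1/q}$ over the two signs, we obtain
\[
E(\varphi)+\tau^2E(\varphi F_l)\ge Y_a\Big(1+(2q-1)\tau^2\int F_l^2\ud\nu-C\tau^3\Big).
\]
Since $\sum F_l^2=1$ and $\sum|\nabla F_l|^2=je^{2f}$, we have $\sum_lE(\varphi F_l)=E(\varphi)+jM$. Summing over $l$ therefore yields
\[
jM\ge(2q-2)Y_a-C\tau Y_a-C\tau^{-2}(E(\varphi)-Y_a).
\]
As $2q-2=j/c_j$, the claim follows from \eqref{eq:MD}.
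\end{proof}

\subsection{Step 3: Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:sob}(i)]
By monotone convergence it suffices to prove $Y_a\ge c_j|\Sp^j|^{2/j}$ for $a>0$. Take a minimizing sequence with $Q=1$, and for each term the gauge of Lemma \ref{lem:sv}. We drop the index. Constants may depend on $V$, $a$ and the sequence, but not on the index. Letting $\tau\to0$ slowly, we get $\mathcal D\to0$ and $c_jM\to Y_a$. By Lemma \ref{lem:riesz}, the function $P=\mathcal I(|\hat\nabla\psi|+|\hat h||\psi|)$ satisfies $\|P\|_{L^{2q}(\hat\mu)}\to0$, and $\int|\psi|\ud\hat\mu$ is bounded.

Apply Lemma \ref{lem:mv} to $(\psi^2+\eta^2)^{1/2}$ and let $\eta\to0$. This gives a constant $A>0$ such that $|\psi|\le A+CP$ a.e.\ on $\Sigma_a$. Let $\tilde\psi=\beta(\psi)$, where $\beta$ is smooth and odd, $\beta(s)=s$ for $|s|\le A$, $0\le\beta'\le1$ and $|\beta|\le2A$. Then $|\psi|\le|\tilde\psi|+CP$ a.e.\ on $\Sigma_a$. Since $\theta$ is bounded,
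\[
1\le\int_{\Sigma_a}(\theta\tilde\psi^2)^{q-1}\tilde\psi^2\ud\hat\mu+o(1).
\]
Lemma \ref{lem:mv} applied to $\tilde\psi^2$ gives $|\Sp^j|\theta\tilde\psi^2\le M+CP$. The last integrand is uniformly bounded, $\hat\mu$ has bounded mass, and $P\to0$ in measure. Hence
\[
1\le(M/|\Sp^j|)^{q-1}M+o(1).
\]
This means that $\lim M\ge|\Sp^j|^{2/j}$, which proves \eqref{eq:sob}.

Suppose now that equality holds for some $\varphi>0$. Since $E(\varphi)>0$, we can normalize $Q(\varphi)=1$ with $a=0$. Lemma \ref{lem:sv} gives a gauge with $\mathcal D=0$, and so $M=|\Sp^j|^{2/j}$. By Lemma \ref{lem:mv}, $\theta\psi^2\le M/|\Sp^j|$ a.e.\ on $\Sigma$, whence
\[
1=\int_\Sigma(\theta\psi^2)^{q-1}\psi^2\ud\hat\mu\le(M/|\Sp^j|)^{q-1}M=1.
\]
Thus $\mu$ is carried by $\Sigma$, and $\theta\psi^2=M/|\Sp^j|$ a.e. In particular $\Sigma$ has spherical measure $|\Sp^j|$. Moreover, for $\mu$-a.e.\ $x$, Lemma \ref{lem:mv} forces $e^\perp=0$ for $V$-a.e.\ $(z,S)$; that is, $x$ lies on the great $j$-sphere tangent to $S$ at $z$. By Fubini's theorem, $\mu$ is carried by a single great $j$-sphere. The bounded set $\Sigma$ has full measure in this sphere, so the sphere avoids the pole and corresponds to a round sphere in $\R^n$.
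\end{proof}

\section{The non-differentiability set: Theorems \ref{thm:main} and \ref{thm:incl}}\label{sec:main}

We recall some standard properties of $\Gamma_k$; see \cite{Wang}. It is an open convex cone, invariant under orthogonal conjugation and containing the positive definite matrices. The function $\sigma_k^{1/k}$ is superadditive on $\bar\Gamma_k$ and vanishes on $\partial\Gamma_k$. For $Y\in\Gamma_k$ and $l<k$, the Newton tensor $T_l(Y)=D\sigma_{l+1}(Y)$ is positive definite with trace $(n-l)\sigma_l(Y)$, and $T_l(Y)(e,e)=\sigma_l(Y|_{e^\perp})$ for unit vectors $e$. So $Y|_{e^\perp}\in\Gamma_{k-1}$. By iteration, $Y$ has positive trace on every plane of dimension $j\ge n-k+1$, and $\bar\Gamma_k\subset\cP_j$ for such $j$.

\begin{lem}\label{lem:diff}
If $w$ is a locally Lipschitz viscosity solution of \eqref{eq:a} with $k\geq 2$, then $\cN=\{\rho>0\}$.
\end{lem}

Granting this lemma and Theorem \ref{thm:incl}, we can prove the main theorem.

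\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem 1.3]{LNX}, $w$ is smooth in $\{0<d<\delta_1\}$ and $w+\ln d$ is $C^1$ up to $\partial\Omega$. Hence $Dw\cdot Dd=-1/d+O(1)$. Let $U=\{d>\delta\}$ with $\delta$ small. Then $\hd(U)=\hd(\Omega)$ and $\cN\subset U$. The principal curvatures of $\partial U$ for $g_u$ are $e^{-w}(\kappa_i-Dw\cdot Dd)>0$, where $\kappa_i=O(1)$ are the Euclidean ones. Since $\Gamma_k\subset\cP_j$, Theorem \ref{thm:incl} and Lemma \ref{lem:diff} give the result.
\end{proof}

\subsection{Regularization and the proof of Lemma \ref{lem:diff}}

Let $\eta_\va$ be a standard mollifier supported in $B_\va$, and set
\[
w_\va=-\ln(\eta_\va*e^{-w}).
\]
Then $w_\va\to w$ locally uniformly, and $Dw_\va(x)$ is a weighted average of $Dw$ over $B_\va(x)$.

\begin{lem}\label{lem:moll}
Let $\mathcal C$ be $\cP_j$ or $\bar\Gamma_k$, and let $w$ be locally Lipschitz with $B[w]\in\mathcal C$ in the viscosity sense. If $\rho(x_0,r)\le\varrho$, then
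\[
B[w_\va]+\tfrac12\varrho^2I\in\mathcal C\quad\text{in }B_{r-\va}(x_0).
\]
Consequently, if $\tilde\rho$ is continuous and $\tilde\rho>\rho$ on a compact set $K$, then $B[w_\va]+\frac12\tilde\rho^2I\in\mathcal C$ on $K$ for all small $\va$.
\end{lem}

\begin{proof}
Choose $\xi_0$ with $|Dw-\xi_0|\le\varrho$ a.e.\ in $B_r(x_0)$. The gradient $\xi$ of a test function touching $w$ from above in this ball also satisfies $|\xi-\xi_0|\le\varrho$, that is, $\frac12|\xi|^2\le\xi_0\cdot\xi+\frac12(\varrho^2-|\xi_0|^2)$. For $v=e^{-w}$ we have $vB[w]=-D^2v+\frac12|Dw|^2vI$. Hence
\[
-D^2v+\big(-\xi_0\cdot Dv+\tfrac12(\varrho^2-|\xi_0|^2)v\big)I\in\mathcal C
\]
in the viscosity sense. This inclusion is equivalent to the family of inequalities obtained by pairing it with the positive definite elements of the dual cone of $\mathcal C$. These inequalities are linear and elliptic with constant coefficients. They therefore hold in distributions \cite{Ish}, and pass to $\eta_\va*v$. In terms of $w_\va$, the inclusion reads
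\[
B[w_\va]+\tfrac12(\varrho^2-|Dw_\va-\xi_0|^2)I\in\mathcal C.
\]
This proves the first assertion. The second follows by compactness.
\end{proof}

The next proof is a two-point argument in the manner of Ishii and Lions \cite{IL}. It rests on the algebraic fact behind the gradient estimate of Chou and Wang \cite{CW}. Liu, Ma and Zang \cite{LMZ} use the same combination for $\sigma_k(D^2w)=0$.

\begin{proof}[Proof of Lemma \ref{lem:diff}]
Clearly $w$ is differentiable where $\rho=0$. We prove the converse.

\medskip\noindent\underline{Step 1:} If $Y\in\Gamma_k$, $|e|=1$ and $Y(e,e)\le-a<0$, then $Y+a(e\otimes e-\frac1nI)\in\Gamma_k$.

Let $Y_t=Y+t(e\otimes e-\frac1nI)$ for $0\le t\le a$. Then $Y_t(e,e)\le0$. Let $Y_t'=Y_t|_{e^\perp}$, and let $z$ be the component of $Y_te$ in $e^\perp$. As long as $Y_t\in\Gamma_k$, we have, with $T_{-1}=0$,
\[
\sigma_{k-1}(Y_t)=\sigma_{k-1}(Y_t')+Y_t(e,e)\sigma_{k-2}(Y_t')-T_{k-3}(Y_t')(z,z)\le\sigma_{k-1}(Y'_t).
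\]
Therefore $\frac{d}{dt}\sigma_k(Y_t)=\sigma_{k-1}(Y_t')-\frac{n-k+1}n\sigma_{k-1}(Y_t)\ge0$, and $Y_t$ never reaches $\partial\Gamma_k$.

\medskip\noindent\underline{Step 2:} We work inside a ball on which $w$ is bounded and $L$-Lipschitz. By Lemma \ref{lem:moll} and superadditivity, there is $\Lambda>0$ such that $D^2w_\va+\Lambda I\in\Gamma_k$, while $D^2\psi-\Lambda I\notin\Gamma_k$ wherever $\psi$ touches $w$ from below. We claim that, for $x_1\notin\cN$, $|e|=1$ and $0<t\le r$,
\begin{equation}\label{eq:two}
\partial_ew(x_1)\le m+3n\Big(\frac{2Lt^2}{r^2}+\Lambda t\Big),\qquad m:=\max_{|x-x_1|\le r}\frac{w(x+te)-w(x)}t.
\end{equation}
Let $b=2Lt/r^2$ and $a=3n(b+\Lambda)$. On $\bar B_r(x_1)\times[0,t]$ consider
\[
\Theta(x,s)=w_\va(x+se)-w(x)-ms-as(t-s)-b|x-x_1|^2.
\]
As $m\ge-L$, we have $\Theta\le\sup|w_\va-w|$ on the boundary.

Suppose that $\Theta$ has an interior maximum $(\bar x,\bar s)$, and let $Y=D^2w_\va(\bar x+\bar se)+\Lambda I$. From $\partial_s^2\Theta\le0$ we get $Y(e,e)\le\Lambda-2a\le-a$. Substituting $s=\bar s-2(x-\bar x)\cdot e$ in $\Theta$ gives a smooth function $\psi$ which touches $w$ from below at $\bar x$. With $O=I-2e\otimes e$,
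\[
O(D^2\psi(\bar x)-\Lambda I)O=\big[Y+a(e\otimes e-\tfrac1nI)\big]+7a\,e\otimes e+(b+\Lambda)I.
\]
By Step 1 this matrix belongs to $\Gamma_k$, a contradiction. So $\Theta\le\sup|w_\va-w|$ everywhere. Taking $x=x_1$ and letting $\va\to0$ and then $s\to0$, we obtain \eqref{eq:two}.

\medskip\noindent\underline{Step 3:} Let $w$ be differentiable at $x_0$. Fix $\kappa\in(0,1)$ and use \eqref{eq:two} with $t=\kappa r$ and $x_1\in B_r(x_0)$. As $r\to0$, we have $m\le\partial_ew(x_0)+o(1)$ uniformly in $e$ and $x_1$. Thus $\rho(x_0)\le6nL\kappa^2$ for every $\kappa$, and $\rho(x_0)=0$.
\end{proof}

\subsection{Existence of a stationary varifold}

The following lemma uses duality, in the spirit of Sullivan \cite{Sul} and Harvey and Lawson \cite{HL}, in place of area minimization. This is what allows a homotopical hypothesis.

\begin{lem}\label{lem:HB}
Under the assumptions of Theorem \ref{thm:incl}, for all small $\va$ there is a probability measure $V_\va$ on $\bar U\times G_j$ which satisfies \eqref{eq:fv} with $h_\va=(Dw_\va)^\perp$.
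\end{lem}

\begin{proof}
For a $C^1$ vector field $X$, let $\mathcal AX(x,S)=\dv_SX+jDw_\va\cdot X$. This is the divergence of $X$ along $S$ in the metric $g_\va=e^{2w_\va}|dx|^2$. We claim that no $X$ has $\mathcal AX>0$ on $\bar U\times G_j$.

If so, the Hahn--Banach theorem gives a non-zero, non-negative measure $\tilde V$ with $\int\mathcal AX\ud\tilde V=0$ for all $X$. Since $\mathcal A(e^{-jw_\va}X)=e^{-jw_\va}(\dv_SX+jh_\va\cdot X)$, a multiple of $e^{-jw_\va}\tilde V$ is the required measure.

Suppose then that $\mathcal AX>0$ for some $X$.

\medskip\noindent\underline{Step 1:} We may assume that $X$ points strictly outward on $\partial U$.

In this step $d$ is the distance to $\partial U$. The curvature assumption says that $-\tr_SD^2d-jDw\cdot Dd>0$ when $d=0$ and $\nabla d=0$. By compactness there are $C$ and $0<\delta<2/C$ such that, for all small $\va$,
\[
-\tr_SD^2d-jDw_\va\cdot Dd+C|\nabla d|^2>0\quad\text{on }\{0\le d\le\delta\}\times G_j.
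\]
For $Z=-(\delta-d)_+^2Dd$ we then have
\[
\mathcal AZ=2(\delta-d)_+|\nabla d|^2+(\delta-d)_+^2(-\tr_SD^2d-jDw_\va\cdot Dd)\ge0.
\]
Add a large multiple of $Z$ to $X$.

\medskip\noindent\underline{Step 2:} We show that $\hd(U)\le j-1$, which is a contradiction.

The flow $\Psi_t$ of $-X$ maps $\bar U$ into itself for $t\ge0$. Its $g_\va$-Jacobian along any $j$-plane is at most $e^{-ct}$, where $c=\min\mathcal AX>0$. So the product of the $j$ largest singular values of $D\Psi_t$ tends to $0$ uniformly. The same then holds for the product of the $i$ largest, for every $i\ge j$.

We now use grid projections as in \cite{FF}. Let $U'$ be a tubular neighborhood of $\bar U$, with a Lipschitz retraction $\Pi:U'\to\bar U$ homotopic to the identity. Fix a cubical grid of side $\ell$ with $3\sqrt n\,\ell<\operatorname{dist}(\bar U,\partial U')$. We show, by downward induction on $i=n,\dots,j-1$, that the inclusion $\bar U\to U'$ is homotopic to a map into a finite subcomplex $P_i\subset U'$ of the grid with $\dim P_i\le i$. This is clear for $i=n$.

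Given $P_i$ with $i\ge j$, the compact set $K_t=\Psi_t(\Pi(P_i))$ satisfies $\cH^i(K_t)\to0$. Projecting to the coordinate $i$-planes, we see that $K_t+z$ meets the $(n-i)$-skeleton of the dual grid for at most a fraction $\binom ni\ell^{-i}\cH^i(K_t)$ of the vectors $z\in[0,\ell]^n$. Choose $t$ and $z$ such that it misses this skeleton. The complement of the skeleton deformation retracts, cube by cube, onto the $(i-1)$-skeleton of the grid. Composing these homotopies completes the induction. Applying $\Pi$, we conclude that the identity of $\bar U$ is homotopic to a map which factors through $P_{j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:incl}}

Write $\cN_*=\{x\in U:\rho(x)>0\}$, and note that $\rho=0$ near $\partial U$. Let $V_\va$ be given by Lemma \ref{lem:HB}. The fields $h_\va$ are uniformly bounded. Along a subsequence, $V_\va\rightharpoonup V$ and $h_\va V_\va\rightharpoonup hV$, where $V$ is a probability measure and $h$ is bounded and normal to $S$. The pair $(V,h)$ satisfies \eqref{eq:fv}, so Section \ref{sec:sob} applies. Let $\tilde\rho>\rho$ be continuous on $\bar U$. By Lemma \ref{lem:moll},
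\begin{equation}\label{eq:tr}
\tr_SB[w_\va]\ge-\tfrac j2\tilde\rho^2\quad\text{on }\bar U\times G_j\text{ for small }\va.
\end{equation}

\medskip\noindent\underline{Case 1:} $j\le2$.

Integrate \eqref{eq:id} with $f=w_\va$ against $V_\va$. By \eqref{eq:tr}, $\int|h_\va|^2\ud V_\va\le\int\tilde\rho^2\ud V_\va$. Letting $\va\to0$ and then $\tilde\rho\downarrow\rho$, we get
\[
0<\int|h|^2\ud V\le\int\rho^2\ud\mu.
\]
By (V3), $\cH^j(\cN_*)>0$. This settles the case $j=1$.

Let $j=2$. We may assume that $\int_{\cN_*}\rho^2\ud\cH^2<\infty$. Then $\cN_*$ is $\sigma$-finite for $\cH^2$, and $\mu(\cN_*\setminus\Sigma)=0$. Let $\theta_*>0$ be the $\mu$-essential supremum of $\theta$. By Proposition \ref{prop:sob}(ii),
\[
4\pi\theta_*\le\int|h|^2\ud V\le\int_{\cN_*\cap\Sigma}\rho^2\theta\ud\cH^2\le\theta_*\int_{\cN_*}\rho^2\ud\cH^2,
\]
which is \eqref{eq:main}. If equality holds, then $\cH^2$-a.e.\ point of $\cN_*$ lies in $\Sigma$ and satisfies $4\pi\theta=\int|h|^2\ud V$. Proposition \ref{prop:sob}(ii) then gives the round sphere.

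\medskip\noindent\underline{Case 2:} $j\ge3$.

Let $\varphi_\va=e^{\frac{j-2}2w_\va}$ and $\varphi=e^{\frac{j-2}2w}$. By \eqref{eq:conf} for $V_\va$, with $f=w_\va$ and $\psi=1$, and by \eqref{eq:tr},
\begin{equation}\label{eq:Eeps}
\int\big(|\nabla\varphi_\va|^2+c_j|h_\va|^2\varphi_\va^2\big)\ud V_\va\le c_j\int\tilde\rho^2\varphi_\va^2\ud V_\va.
\end{equation}
The gradients $D\varphi_\va$ are bounded, and $\varphi_\va\to\varphi$ uniformly. By weak compactness in $L^2(\mu)$ and Mazur's lemma, $\varphi$ together with a suitable field $D\varphi$ belongs to $\cF$. Using \eqref{eq:ibp} for $V_\va$ and for $V$, we see that $\int\nabla\varphi_\va\cdot X\ud V_\va\to\int\nabla\varphi\cdot X\ud V$ for every smooth $X$. Therefore
\[
\liminf\int|\nabla\varphi_\va|^2\ud V_\va\ge\int\big(2\nabla\varphi\cdot X-|X^\top|^2\big)\ud V.
\]
As $X\to D\varphi$ in $L^2(\mu)$, the right side tends to $\int|\nabla\varphi|^2\ud V$. The term with $h_\va$ in \eqref{eq:Eeps} is also lower semi-continuous. Letting $\va\to0$ and then $\tilde\rho\downarrow\rho$, we arrive at
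\[
0<E(\varphi)\le c_j\int\rho^2\varphi^2\ud\mu.
\]
We may again assume that $\int_{\cN_*}\rho^j\ud\cH^j<\infty$, so that $\mu(\cN_*\setminus\Sigma)=0$. Let $J$ be the norm of $\theta\varphi^2$ in $L^q(\Sigma,\cH^j)$, which is finite. By Proposition \ref{prop:sob}(i) and H\"older's inequality,
\[
|\Sp^j|^{2/j}J\le\frac{E(\varphi)}{c_j}\le\int_{\cN_*\cap\Sigma}\rho^2\,\theta\varphi^2\ud\cH^j\le\Big(\int_{\cN_*\cap\Sigma}\rho^j\ud\cH^j\Big)^{2/j}J.
\]
Since $E(\varphi)>0$, we have $J>0$. This proves \eqref{eq:main}, and in particular $\cH^j(\cN_*)>0$. If equality holds, then $\cH^j(\cN_*\setminus\Sigma)=0$ and $\varphi$ gives equality in \eqref{eq:sob}. Hence $\Sigma$, and so $\cN_*$, lies in a round $j$-sphere up to an $\cH^j$-null set. \qed

\section{Optimality: Theorem \ref{thm:tube}}\label{sec:tube}

Let $m=n-j$. The metric $g_0=|x'|^{-2}|dx|^2$ is the product metric of $\mathbb H^m\times\Sp^j$, where $\mathbb H^1=\R$. In this picture $\Omega_{j,T}=\{s<T\}$, where $s$ is the distance from the point $(|x'|,x'')=(1,0)$ of $\mathbb H^m$. Write $g_u=e^{2W}g_0$, so that $W=w+\ln|x'|$. The group $O(m)\times O(j+1)$ acts by M\"obius maps which preserve $\Omega_{j,T}$ and $g_0$. By uniqueness, $W=W(s)$.

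For a test function $\psi$ in place of $W$, the tensor $B$ becomes
\[
B_0+\nabla_{g_0}^2\psi-d\psi\otimes d\psi+\tfrac12|d\psi|_{g_0}^2g_0,
\]
where $B_0$ equals $\frac12$ on $\mathbb H^m$ and $-\frac12$ on $\Sp^j$. The equation keeps the form \eqref{eq:a}. If $\psi=\psi(s)$ and $p=\psi'$, the eigenvalues are
\begin{equation}\label{eq:eig}
\psi''+\tfrac{1-p^2}2,\qquad\tfrac{1+p^2}2+p\coth s\quad(m-1\text{ times}),\qquad\tfrac{p^2-1}2\quad(j\text{ times}).
\end{equation}

\medskip\noindent\underline{Step 1:} $W$ is non-decreasing.

Otherwise $W$ has an interior local maximum $W_*>\min W$. Testing there with a constant gives $B_0\in\Gamma_k$ and $\sigma_k(B_0)\ge N_ke^{2kW_*}$. Testing at a minimum point then gives $\sigma_k(B_0)\le N_ke^{2k\min W}$, a contradiction.

\medskip\noindent\underline{Step 2:} $W\in C^1(0,T)$.

The sum of the numbers \eqref{eq:eig} is non-negative for upper test functions, so $W$ is locally semi-convex on $(0,T)$. Suppose that its one-sided derivatives at some $s_0$ satisfy $p_-<p_+$, and fix $p\in(p_-,p_+)$. The function $\psi=W(s_0)+p(s-s_0)+A(s-s_0)^2$ touches $W$ from below at $s_0$ for every $A$.

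Choose a point $s_1<s_0$ of twice differentiability of $W$. The eigenvalues \eqref{eq:eig} of $W$ at $s_1$ lie in $\bar\Gamma_k$. The last $n-1$ entries of \eqref{eq:eig} are strictly increasing in $p\ge0$, and $W'(s_1)\to p_-\ge0$ as $s_1\uparrow s_0$. So we can fix $s_1$ such that these entries are strictly larger for $\psi$ at $s_0$ than for $W$ at $s_1$. By superadditivity, the eigenvalues for $\psi$ lie in $\Gamma_k$ for large $A$, and their $\sigma_k$ tends to infinity with $A$. This contradicts the equation.

\medskip\noindent\underline{Step 3:} The case $j\le n-k$.

Here $m\ge k$. Where $As^2\le\frac12$, the test function $As^2$ has $m$ eigenvalues at least $A$, and the others are at least $-\frac12$. Fix $A$ large. Then $W-As^2$ has no local minimum in a small tube $\{s<s_2\}$. Minimizing over $\{s\le s_1\}$, we get $0\le W(s_1)-W(0)\le As_1^2$ for all $s_1<s_2$. So $w$ is differentiable on $\Sp^j$ as well, and $\cN=\emptyset$.

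\medskip\noindent\underline{Step 4:} The case $j\ge n-k+1$.

Since $\Gamma_k\subset\cP_j\subset\cP_{j+1}$, \eqref{eq:eig} gives $W'\ge1$, and $W''\ge-C$ on $(0,T/2)$. Hence $p_0=\lim_{s\to0}W'(s)\ge1$ exists. Suppose that $p_0>1$, and take $1<p<p_0$. In normal coordinates $y$ on $\mathbb H^m$, the function $W(0)+py_1+A|y|^2$ touches $W$ from below at $y=0$ for every $A$. For large $A$ its eigenvalues are all positive and their $\sigma_k$ is arbitrarily large, a contradiction. So $p_0=1$.

Consequently, at a point of $\Sp^j$, the limits of $D(w+\ln|x'|)=W'(s)Ds$ are exactly the unit vectors normal to $\Sp^j$. Thus $\rho=1$ on $\Sp^j$ and $\cN=\Sp^j$. \qed

\section{Betti numbers: Theorem \ref{thm:betti}}\label{sec:betti}

After a translation and a dilation, $\Omega\subset B_1$ and $R=1$. We may assume that $J=\int_\cN\rho^{n+j}\ud\cH^j<\infty$. Below, $C$ depends only on $n$. Homology is a direct limit over compact subsets. So it suffices to show that each compact $K_0\subset\Omega$ lies in a subset of $\Omega$ which is homotopy equivalent to a CW complex with at most $CJ$ cells of dimension $\ge j$.

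Let $a=\max_{K_0}w$ and $K=\{w\le a+3\}$, which is compact by \eqref{eq:b}. For $y\in B_1$ put
\[
F_y(x)=w_\va(x)+\ln\big(1+\tfrac1{16}|x-y|^2\big).
\]
For small $\va$, we have $F_y<a+1$ on $K_0$ and $F_y>a+2$ on $\partial K$. By Morse theory \cite{Mil}, it suffices to find $\va$ and $y$ such that $F_y$ is a Morse function in the interior of $K$ with at most $CJ$ critical points of index $\ge j$.

The map $\Phi(z)=2z/(16+|z|^2)$ is a diffeomorphism from $B_4$ onto $B_{1/4}$. A point $x$ is critical for $F_y$ exactly when $|Dw_\va(x)|<\frac14$ and $y=G(x):=x+\Phi^{-1}(Dw_\va(x))$. At such a point, with $z=y-x\in B_2$,
\begin{equation}\label{eq:hess}
X:=D^2F_y=D^2w_\va+D\Phi(z)=B[w_\va]+\frac{32}{(16+|z|^2)^2}I,\qquad DG=D\Phi(z)^{-1}X.
\end{equation}
Let $Z$ be the set of interior points of $K$ which are critical, with index $\ge j$, for some $F_y$ with $y\in B_1$. We shall show that, given $\eta>0$,
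\begin{equation}\label{eq:area}
\int_Z|\det X|\ud x\le C(J+\eta)\quad\text{for small }\va.
\end{equation}
By the area formula and Sard's theorem, some $y\in B_1$ is then a regular value of $G$ with at most $C(J+\eta)$ preimages in $Z$. This number is an integer, so a small $\eta$ gives the theorem.

\medskip\noindent\underline{Step 1:} A covering.

The set $K_1=\{x\in K:\rho(x)\ge\frac13\}$ is compact, and it lies in $\cN$ by Lemma \ref{lem:diff}. Split it into countably many Borel sets, according to the integer $l$ with $2^l\le\rho(x)<2^{l+1}$ and the least integer $m\geq1$ with $\rho(x,1/m)<2^{l+1}$. Cover each piece by small balls centered in it, as in the definition of $\cH^j$, and extract a finite subcover. We obtain balls $B_i=B_{r_i}(x_i)$ covering $K_1$ and numbers $\varrho_i\ge\frac13$ such that
\[
\rho(x_i,4r_i)\le\varrho_i,\qquad r_i\varrho_i\le1,\qquad\sum_i\varrho_i^{n+j}r_i^j\le C(J+\eta).
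\]
For small $\va$, Lemma \ref{lem:moll} gives $B[w_\va]+\frac1{18}I\in\bar\Gamma_k$ on $K\setminus\bigcup B_i$. Since $\frac{32}{400}>\frac1{18}$, \eqref{eq:hess} shows that a critical point in this set has $X\in\Gamma_k$, and hence index less than $j$. So $Z\subset\bigcup B_i$.

\medskip\noindent\underline{Step 2:} The estimate on one ball.

Suppose that $B_i$ meets $Z$ and that $\va<r_i$. Write $r=r_i$ and $\varrho=\varrho_i$. On $B_{2r}(x_i)$ we have $|Dw_\va|\le\frac14+2\varrho\le3\varrho$ and $B[w_\va]+\frac12\varrho^2I\in\bar\Gamma_k$. Hence $f=w_\va+\frac12(n+6)\varrho^2|x-x_i|^2$ satisfies $D^2f\in\Gamma_k$ and $|Df|\le C\varrho$ there.

At a point of $Z\cap B_i$, the $j$ smallest eigenvalues of $X$ are negative, and their sum is at least $-\frac j2\varrho^2$. Since $D\Phi\le\frac18I\le2\varrho^2I$, we also have $D^2f\ge X+n\varrho^2I$. So each ordered eigenvalue of $D^2f$ is at least the absolute value of the corresponding eigenvalue of $X$, and
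\[
|\det X|\le C\varrho^{2j}\sigma_{n-j}(D^2f)\quad\text{on }Z\cap B_i.
\]
For $1\le l\le k$ we have $l\sigma_l(D^2f)=\dv(T_{l-1}Df)$ and $0\le T_{l-1}\le n\sigma_{l-1}I$. As in \cite{TW}, integrating by parts $n-j$ times with nested cutoff functions gives $\int_{B_i}\sigma_{n-j}(D^2f)\ud x\le C(\varrho/r)^{n-j}r^n$. Therefore
\[
\int_{Z\cap B_i}|\det X|\ud x\le C\varrho_i^{n+j}r_i^j.
\]
Summing over $i$ proves \eqref{eq:area}. \qed

\end{document}
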